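\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Qc}{\mathcal{Q}_c}
\newcommand{\start}{\mathsf{start}}
\newcommand{\halt}{\mathsf{halt}}

\title{An Information Theoretic Framework For Proving That\\ Simulation By Wirings Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
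Two separated parties hold unlimited copies of a nonlocal box and may wire them together locally. Can they reproduce a given target box to arbitrary accuracy? It has been open whether any algorithm can decide this. We show that none can. The resource can be one fixed box, with three inputs and two outputs per party, that comes from a Bell pair. The target can have rational entries and a fixed number of inputs and outputs.

Our reduction has a parallel in an idea of Kong and Schoenebeck from information elicitation: a strategy is a form of data processing, so a strategy that loses no information has very little freedom. We use tight information inequalities (1) to force the parties to hold a two-counter machine, and (2) to force the input of that machine, using only three probabilities.

We also show that no finite list of information measures, from a broad class, can characterize the boxes that wirings produce.
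\end{abstract}

\section{Introduction}

Nonlocal correlations can save communication and certify secrecy. Often, however, two parties do not have the correlation they need. They have many copies of some other device, a \emph{box}, and each of them can feed the outputs of some copies into others. Such a procedure is called a \emph{wiring}. Wirings can turn very weak boxes into very strong ones~\cite{BS}, and the boxes allowed by a physical theory must be closed under them~\cite{ABL}.

The basic problem is to tell whether a resource box can be wired into a target box. There is no bound on the number of copies, so exhaustive search does not end. Beigi and Gohari~\cite{BG}, following Lang, V\'ertesi and Navascu\'es~\cite{LVN}, point out that it is not known whether this problem is decidable. We show that it is not, when simulation is understood to arbitrary accuracy.

A reduction from the halting problem faces two challenges:
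\begin{enumerate}[noitemsep,topsep=4pt]
\item[(1)] A wiring uses each copy once and by itself. How can it carry an unbounded computation?
\item[(2)] A target has finitely many entries. How can they exclude every other way of imitating that computation?
\end{enumerate}
We ask for a reduction that is:
\begin{description}[noitemsep,topsep=4pt]
\item[\emph{complete}:] if the machine runs forever, wirings simulate the target;
\item[\emph{sound}:] if the machine halts, no quantum strategy of any kind does;
\item[\emph{of constant size}:] only the numerical entries of the target depend on the instance.
\end{description}

\subsection{Our Contributions}

Let $X,Z$ be the Pauli matrices and $R=(3Z+4X)/5$. Our resource $W$ lets each party measure $Z$, $X$ or $R$ on one half of a Bell pair:
\begin{equation}\label{eq:W}
W(o,o'\mid x,y)=\tfrac12\operatorname{Tr}\Big[\frac{1+ox}{2}\cdot\frac{1+o'y}{2}\Big],\qquad x,y\in\{Z,X,R\},\quad o,o'\in\{\pm1\}.
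\end{equation}
Write $\cl(W)$ for the set of boxes that wirings of $W$ simulate to arbitrary accuracy, and $\Qc$ for the set of commuting-operator quantum boxes.

\begin{theorem}\label{thm:main}
There are fixed finite sets of questions and answers, an undecidable set $H$ of positive integers, and an algorithm that maps each $n\ge1$ to a rational box $p_n$ on these sets, such that
\[
n\notin H\ \Longrightarrow\ p_n\in\cl(W),\qquad\qquad n\in H\ \Longrightarrow\ p_n\notin\Qc .
\]
Since $\cl(W)\subseteq\Qc$, membership in $\cl(W)$ is undecidable.
\end{theorem}

\paragraph{High Level Techniques and Insights:}
Kong and Schoenebeck~\cite{KS} study agents whose reports cannot be verified. They view every strategy as data processing and score it with an information measure that processing cannot increase. If the measure is strictly monotone, only relabelings of the truth earn the full score.

We also cannot inspect what the parties do, and we control them in a similar way: the target sits where information inequalities are tight. Tightness for a Bregman mutual information forces the parties' measurements to obey the relations of a counter machine. Tightness for the Kullback--Leibler divergence forces a marker to sit at counter value exactly $n$.

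For completeness, we store the counters as run lengths in a random string, with one copy of $W$ per bit. Each step of the machine flips a single bit, and that bit can be located without being read. A wiring can therefore test the step by measuring one copy in a different basis.

\paragraph{Applications of the Framework:}
\begin{enumerate}[noitemsep]
\item Every set between $\cl(W)$ and $\Qc$ has an undecidable membership problem, already for rational boxes of constant size.
\item No such set is described by finitely many conditions built from polynomials, exponentials and logarithms (Section~\ref{sec:imp}).
\end{enumerate}
Theorem~\ref{thm:main} also covers exact simulation by wirings that stop almost surely. It does not cover exact simulation with a worst-case bound on the number of copies, or the promise problem with a fixed gap in accuracy.

\subsection{Related Work}

We group earlier work into four categories.

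\emph{(1) Wirings:} Allcock et al.~\cite{ABL} introduce closed sets of boxes, and Lang et al.~\cite{LVN} construct many of them. Dukaric and Wolf~\cite{DW} and Forster~\cite{Fo} bound the distillation of noisy Popescu--Rohrlich boxes. Beigi and Gohari~\cite{BG} prove that maximal correlation and the hypercontractivity ribbon are monotone under wirings. These results give necessary conditions for simulation. We know of no earlier undecidability result for wirings.

\emph{(2) Sources without inputs:} For two parties who share samples of a distribution, the gap version of the simulation problem is decidable~\cite{GKS,DMN}.

\emph{(3) Quantum correlations:} This is the closest work. Slofstra~\cite{Sl} shows that it is undecidable whether a game has a perfect approximate quantum strategy, and Ji et al.~\cite{MIP} prove a gap version. Fu, Miller and Slofstra~\cite{FMS} show that membership is undecidable for boxes of constant size with real algebraic entries. The idea of placing the instance in the statistics is theirs. The honest parties in these works make joint measurements on large systems, so the results do not apply to wirings of a fixed box.

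\emph{(4) Rigidity:} Theorem~\ref{thm:rigid} below is the characterization of synchronous correlations by Paulsen et al.~\cite{PSSTW}, whose proof we phrase in the language of~\cite{KS}. The use of a third measurement to certify anticommutation is due to Mayers and Yao~\cite{MY}. Coladangelo and Stark~\cite{CS} also force an infinite ladder of subspaces with finitely many statistics.

\section{Preliminaries}

\paragraph{General Setting}
A \emph{box} is a conditional distribution $p(o,o'\mid x,y)$ on finite sets of questions $x,y$ and answers $o,o'$, in which the marginal of each party's answer does not depend on the other's question.

\subsection{Basic Concepts}

\begin{definition}[Wiring]
Given her question, Alice repeatedly picks a copy that she has not used, gives it an input and reads its output. She stops after a bounded number of copies and announces an answer. Every choice may depend on what she has seen and on shared randomness. Bob does the same, in an order of his own. Given the shared randomness, the probability of two transcripts is the product of the box probabilities over the copies, with marginals for copies used by one party only.
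\end{definition}

The set $\cl(W)$ is the topological closure of the set of boxes obtained from $W$ in this way. A box is in $\Qc$ if $p(o,o'\mid x,y)=\langle\psi,E^x_oF^y_{o'}\psi\rangle$, where $\psi$ is a unit vector, $E^x$ and $F^y$ are projective measurements, and every $E^x_o$ commutes with every $F^y_{o'}$. For fixed question and answer sets, $\Qc$ is closed and convex~\cite{Fr}.

A transcript of a wiring of $W$ determines a tensor product of one-qubit projections. By~\eqref{eq:W}, the probability of two transcripts is the normalized trace of the product of their projections. So a deterministic wiring is a projective measurement on Bell pairs, and $\cl(W)\subseteq\Qc$.

\subsection{Information Measures}

For a real random variable $S$, let $I(T;S)=\Var(\E[S\mid T])$. This is the Bregman mutual information of~\cite{KS} for the quadratic score: it is the accuracy gained in forecasting $S$ by learning $T$.

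\begin{fact}[Information loss]\label{fact:loss}
$\Var S-I(T;S)=\E\,(S-\E[S\mid T])^2$. In particular $I(T;S)\le I(S;S)=\Var S$.
\end{fact}

\begin{fact}[Kullback--Leibler divergence]\label{fact:kl}
If $\nu$ is a probability distribution on $\mathbb N$ and $\mu\ge0$ has total mass at most $1$, then $D(\nu\Vert\mu)=\sum_\ell\nu(\ell)\log_2\frac{\nu(\ell)}{\mu(\ell)}\ge0$, with equality only if $\nu=\mu$.
\end{fact}

The second fact is strict information monotonicity for the map that merges all outcomes.

\section{An Information Theoretic Rigidity Framework}

\begin{definition}[Lossless box]
A box is \emph{lossless} if both parties have the same questions and answers, and equal questions always receive equal answers.
\end{definition}

On equal questions, Bob's answer then carries all the information in Alice's.

\begin{theorem}[No loss implies rigidity]\label{thm:rigid}
Let $p\in\Qc$ be lossless. There is a von Neumann algebra with a faithful normal tracial state $\tau$, and projective measurements $E^x$ in it, such that $p(o,o'\mid x,y)=\tau(E^x_oE^y_{o'})$. Moreover, for real coefficients,
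\[
\sum c_{x,o}\,c_{y,o'}\,p(o,o'\mid x,y)=0\quad\Longrightarrow\quad\sum c_{x,o}E^x_o=0 .
\]
\end{theorem}

The point is that the information lost between the two answers is a squared distance between the two measurements.

\begin{proof}
Ask both parties $x$. Let $S=\varphi(o)$ be a function of Alice's answer and let $\chi(o')=\E[S\mid o']$ be Bob's forecast. Fact~\ref{fact:loss} gives
\[
\Var S-I(o';S)=\Big\|\sum_o\varphi(o)E^x_o\psi-\sum_{o'}\chi(o')F^x_{o'}\psi\Big\|^2 .
\]
The left side is zero, and we may take $\chi=\varphi$. Hence $E^x_o\psi=F^x_o\psi$.

Put $\tau(T)=\langle\psi,T\psi\rangle$. Then $p(o,o'\mid x,y)=\tau(E^x_oE^y_{o'})$. For a word $w$ in Alice's projections,
\[
\tau(E^x_ow)=\langle F^x_o\psi,w\psi\rangle=\langle\psi,wF^x_o\psi\rangle=\tau(wE^x_o).
\]
Restrict to the closed span of the vectors $w\psi$. Then $\tau$ is a trace on the von Neumann algebra that Alice's projections generate. It is faithful, because $\|Tw\psi\|^2=\tau(Tww^*T^*)\le\tau(T^*T)$. The last assertion follows, since its hypothesis says $\tau\big((\sum c_{x,o}E^x_o)^2\big)=0$.
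\end{proof}

Our second tool fixes an integer by means of three numbers.

\begin{lemma}[Pinning]\label{lem:pin}
Let $w_\ell\ge0$ satisfy $\sum_\ell w_\ell=2^{-n}$, $\sum_\ell\ell w_\ell=n2^{-n}$ and $\sum_\ell2^\ell w_\ell\le1$. Then $w_\ell=0$ for all $\ell\ne n$.
\end{lemma}

\begin{proof}
Let $\nu(\ell)=2^nw_\ell$ and $\mu(\ell)=2^\ell w_\ell$. Then $D(\nu\Vert\mu)=\sum_\ell\nu(\ell)(n-\ell)=0$. By Fact~\ref{fact:kl}, $\nu=\mu$.
\end{proof}

\section{Designing the Target Boxes}

\subsection{The Machine}

A \emph{configuration} $(g,a,b)\in\{0,1\}^r\times\mathbb N\times\mathbb N$ consists of a register and two counters. The \emph{operations} are
\[
A:(a,b)\mapsto(a+1,b-1),\qquad B:(a,b)\mapsto(a,b+1),
\]
their inverses, and the flips $C_1,\dots,C_r$ of the register bits. Fix $n\ge1$. The \emph{visible part} of a configuration consists of $g$, the parity of $b$, and the truth values of $a=0$, $b=0$ and $a+b=n$.

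A \emph{rule} prescribes at most one operation for each visible part. Applying the prescribed operation is a \emph{step}, provided that the counters stay nonnegative. Let $\halt=(0,0,0)$ and $\start=C_1(\halt)$.

\begin{lemma}\label{lem:machine}
There are $r$ and a rule, both independent of $n$, with the following properties. Nothing is prescribed at $\halt$. The set $H$ of those $n$ for which the run from $\start$ reaches $\halt$ is undecidable. Every such run flips at least three different register bits.
\end{lemma}

The routine proof is in Appendix~\ref{app}. We call the pair $(\halt,\start)$ the \emph{twist}. A sign function $v$ on configurations is \emph{consistent} on a set of steps if it has equal values at the two ends of each of them and $v(\start)=-v(\halt)$.

\begin{lemma}\label{lem:sign}
If the steps in a set $\Sigma$ do not lead from $\start$ to $\halt$, then some $v$ is consistent on $\Sigma$.
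\end{lemma}

\begin{proof}
Put $v=-1$ on the configurations from which $\Sigma$ leads to $\halt$, including $\halt$ itself, and $v=1$ elsewhere. Each configuration has at most one outgoing step and $\halt$ has none, so $v$ is constant along steps in $\Sigma$.
\end{proof}

\subsection{Points and Moves}

A \emph{point} consists of a tape $t_0t_1t_2\cdots$, a register $g$ and a spare bit $z$. All bits are independent and uniform. Almost surely the tape has the form
\[
0^a\,1^{b+1}\,0^{c+1}\,1\cdots .
\]
The numbers $a,b,c$ are independent, and each equals $k$ with probability $2^{-k-1}$. The configuration of the point is $(g,a,b)$ and its \emph{level} is $\ell=a+b$. Its \emph{type} consists of $g$, the truth values of $a=0$, $b=0$ and $c=0$, the parities of $a$ and $\ell$, and the sign of $\ell-n$.

For $\pi\in\{0,1\}$ and $j\le r$ we define the following \emph{moves}. Congruences are modulo $2$.
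\begin{description}[noitemsep,topsep=4pt]
\item[$A_\pi$:] if $a\equiv\pi$ and $b>0$, flip $t_a$. This gives $(a+1,b-1,c)$.
\item[$B_\pi$:] if $\ell\equiv\pi$ and $c>0$, flip $t_{\ell+1}$. This gives $(a,b+1,c-1)$.
\item[$U$:] flip $t_{\ell+2}$. This keeps $a,b$ and exchanges the events $c=0$ and $c>0$.
\item[$C_j$:] flip $g_j$.
\end{description}
Each move $\kappa$ defines a matching on points. We call the endpoints of an $A_\pi$- or $B_\pi$-edge its \emph{source} and \emph{target}. The \emph{edge type} of a $\kappa$-edge is the pair of types of its endpoints, ordered by the value of the flipped bit. Let $N$ record the type of a point and the types of all edges through it, with a blank for each missing edge.

Give each bit its own qubit, and let $\tr$ be the normalized trace on the infinite tensor product. Functions of a point are diagonal operators, with $\tr f=\E f$. For each move $\kappa$ we define three operators, all zero on unmatched points.
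\begin{itemize}[noitemsep,topsep=4pt]
\item $X_\kappa$ exchanges the endpoints of each $\kappa$-edge.
\item $Z_\kappa$ is $(-1)^e$, where $e$ is the value of the bit that the edge flips. It is a function of the type.
\item $s_\kappa$ is zero unless the configurations at the endpoints form a step or the twist. It is $-1$ at the $\start$ end of the twist, and $1$ in the remaining cases. It is a function of the edge type and $Z_\kappa$.
\end{itemize}

The \emph{tested pairs} are $(A_\pi,B_{\pi'})$, $(A_\pi,U)$, $(A_\pi,C_j)$, $(B_\pi,C_j)$ and $(C_j,C_k)$ with $j\ne k$. For a tested pair, let $S_{\kappa\lambda}$ indicate that the point lies on a \emph{square}, that is, a four-cycle whose edges alternate between $\kappa$ and $\lambda$.

\begin{lemma}\label{lem:geom}
Different edges through a point flip different bits. For a tested pair, $S_{\kappa\lambda}$ is a function of the $\kappa$-edge type, and also of the $\lambda$-edge type.
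\end{lemma}

\begin{proof}
The tape positions that can be flipped are $a-1$, $a$, $\ell$ (only if $b>0$), $\ell+1$ and $\ell+2$. They are distinct.

If $\lambda$ is $U$ or a register flip, then $S_{\kappa\lambda}=Z_\kappa^2$, a function of the type that both moves preserve. The squares of $(A_\pi,B_{\pi'})$ are given by the patterns $0^i{*}1^d{*}0$ with $d\ge1$, $i\equiv\pi$ and $i+d\equiv\pi'$. An $A_\pi$-edge lies on one if and only if either $c>0$ and $\ell\equiv\pi'$, or its target has $b>0$ and $\ell\not\equiv\pi'$. A $B_{\pi'}$-edge lies on one if and only if its source has either $b>0$ and $a\equiv\pi$, or $a>0$ and $a\not\equiv\pi$.
\end{proof}

\subsection{The Questions}

Given a sign function $v$, let $V=(-1)^zv(g,a,b)$. We say that $v$ \emph{suits} $\kappa$ if it is consistent on the steps that correspond to $\kappa$-edges. In this case $s_\kappa V$ is constant on $\kappa$-edges, so it commutes with $X_\kappa$.

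Each question asks for the joint value of some commuting observables.
\begin{description}[noitemsep,topsep=4pt]
\item[Label question:] $N$ and $V$.
\item[Edge question for $\kappa$:] the $\kappa$-edge type, $X_\kappa$ and $s_\kappa V$.
\item[Tilted question for $\kappa$:] $R_\kappa=(3Z_\kappa+4X_\kappa)/5$, whose eigenvalues lie in $\{0,\pm1\}$.
\item[Square question for a tested pair:] $X_\kappa S_{\kappa\lambda}$ and $X_\lambda S_{\kappa\lambda}$.
\end{description}
The sets of questions and of possible answers do not depend on $n$. Let $G^x_o$ be the projection for answer $o$ to question $x$. We call these operators the \emph{honest model}.

By Lemmas~\ref{lem:machine} and~\ref{lem:sign}, for any two moves some $v$ suits both, whether or not $n\in H$. We define
\[
p_n(o,o'\mid x,y)=\tr(G^x_oG^y_{o'}),
\]
using any $v$ that suits the moves whose edge questions are among $x,y$.

\begin{proposition}\label{prop:target}
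The table $p_n$ does not depend on the choices of $v$. It is a lossless box with rational entries, computable from $n$. For $n\ge6$ of a fixed parity, every entry has the form $c_0+(c_1+c_2n)2^{-n}$ with constants $c_0,c_1,c_2$.
\end{proposition}

Thus we can write down the target without knowing whether one $v$ suits all moves at once.

\begin{proof}
Each projection has the form $G=G_0+VG_1$. Here $G_0$ is self-adjoint, and $G_0,G_1$ are sums of terms $fX^K$. In such a term $X^K$ is the product of the $X_\kappa$ over the empty set, a single move or a tested pair. The coefficient $f$ is a rational-valued function of $N$, supported on the relevant edges or squares, and it does not depend on $v$ or $n$.

Let $G'$ be another such projection. Terms with one factor $V$ vanish when we average over $z$, and $V^2=1$. Therefore
\[
\tr(GG')=\tr(G^*G')=\tr(G_0G_0')+\tr(G_1^*G_1'),
\]
which does not involve $v$. The table is nonnegative, no-signaling and lossless, because for any two questions it comes from two projective measurements.

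By Lemma~\ref{lem:geom}, $\tr\big((fX^K)^*f'X^{K'}\big)$ equals $\E[ff']$ if $K=K'$, and zero otherwise. So $p_n$ is a fixed rational linear function of the law of $N$.

Finally, $N$ is determined by $g$, the minima of $a,b,c$ with $2$, the parities of $a,\ell$, and the comparisons of $\ell$ with $n-1,n,n+1$. Each pair $(a,b)$ at level $\ell$ has probability $2^{-\ell-2}$. For $\ell\ge4$ of a fixed parity, the number of pairs with given minima and parities is affine in $\ell$. Summing these series gives the remaining assertions.
\end{proof}

\section{Completeness}

\begin{theorem}\label{thm:complete}
If $n\notin H$, then $p_n\in\cl(W)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sign}, one $v$ suits every move. Both parties use this $v$ and assign one copy of $W$ to each bit of a point. To \emph{read} a bit is to give its copy the input $Z$. The label question is answered by reading. For the other questions a party must locate the flipped bits without reading them.
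\begin{itemize}
\item An $A_\pi$-edge flips a position $i\equiv\pi$ at which the tape has the pattern $0^i{*}1$. Scan from the left. At each position $i\equiv\pi$, first read $t_{i+1}$, and select $i$ if this bit is $1$. Otherwise read $t_i$. If the scan meets a $1$ without selecting, there is no edge.
\item A $B_\pi$-edge flips a position $j\not\equiv\pi$ at which the tape has the pattern $0^a1^d{*}0$, with $d\ge1$. Scan to the first $1$ and continue. At each later position $j\not\equiv\pi$, first read $t_{j+1}$, and select $j$ if this bit is $0$. Otherwise read $t_j$. If the scan meets a $0$ without selecting, there is no edge.
\item For $U$, read up to $t_{\ell+1}$ and select $\ell+2$. For $C_j$, select $g_j$.
\item For a square of $A_\pi$ with $B_{\pi'}$ or $U$, first select $i$ as above. At that moment $t_{i+1}=1$ is known. Continue the search for the second move from position $i+2$. The other squares need no further search.
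\end{itemize}
The party gives the selected copies the input $X$, or $R$ for a tilted question. She obtains the edge type and $s_\kappa V$ by reading finitely many other bits.

These procedures stop almost surely, and the projections of the transcripts with answer $o$ sum to $G^x_o$. So they produce exactly $p_n$. Cutting them off after $k$ copies gives wirings whose error tends to zero as $k\to\infty$.
\end{proof}

\section{Soundness}

\begin{theorem}\label{thm:sound}
If $p_n\in\Qc$, then $n\notin H$.
\end{theorem}

\paragraph{Proof Outline}
Theorem~\ref{thm:rigid} transfers the linear relations of the honest model to any realization of $p_n$. These relations build counters of every size, and Lemma~\ref{lem:pin} supplies the input $n$. A halting run, closed up by the twist, would then make $V$ anticommute with a nonzero projection. We state three claims, prove the theorem, and then prove the claims.

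Let $\alpha,\beta,\gamma,h,m$ be the indicators of $a=0$, $b=0$, $c=0$, $\ell<n$ and $\ell=n$. Let $t_T$ indicate that the rule prescribes the operation $T$, and let $t_{\halt}$ indicate the configuration $\halt$. We work in the algebra of Theorem~\ref{thm:rigid}. There, the label question represents $V$ and all functions of $N$ by commuting operators, for which we keep the same symbols. We have $V^2=1$ and $\tau(f)=\E f$.

\begin{claim}[Relations]\label{cl:rel}
The algebra contains operators $A,B$ and self-adjoint unitaries $U,C_1,\dots,C_r$ such that:
\begin{enumerate}[label=\textup{(R\arabic*)},noitemsep,topsep=4pt]
\item $A^*A=BB^*=1-\beta$, \ $AA^*=1-\alpha$ \ and \ $B^*B=1-\gamma$.
\item $AB^*=B^*A$.
\item $U$ commutes with $A$. The $C_j$ commute with $A$, with $B$ and with one another.
\item Each of $A,B,U,C_j$ commutes with every function of the type that its moves preserve. Also $C_j$ flips the register bit $g_j$, the sign $(-1)^b$ anticommutes with $A$, $U\gamma U=1-\gamma$, and $BhB^*=(h+m)(1-\beta)$.
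\item $V$ commutes with $Tt_T$ for $T\in\{A,A^*,B,B^*,C_j\}$, where adjoints stand for inverse operations. It anticommutes with $C_1t_{\halt}$.
\end{enumerate}
\end{claim}

Let $e_\ell$ be the projection onto the closed subspace
\[
L_\ell=\{\xi:\ \alpha\xi=\xi,\ \ \|A^\ell\xi\|=\|\xi\|,\ \ A^{\ell+1}\xi=0\}.
\]
It lies in the von Neumann algebra generated by $A$. Hence it commutes with $U,C_j,\gamma,h,m$ and the register. Note that $e_0=\alpha\beta$.

\begin{claim}[Counters of every size]\label{cl:rows}
$B^*$ maps $L_{\ell+1}$ isometrically onto $(1-\gamma)L_\ell$, and $\tau(e_\ell)=2\tau(\gamma e_\ell)=2^{-\ell-2}$.
\end{claim}

\begin{claim}[The input]\label{cl:input}
$me_n=e_n$, and $me_\ell=0$ for $\ell\ne n$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $K_k$ be the subspace of $\gamma L_k$ on which the register is $0$. It is nonzero, because $\gamma L_k\ne0$ and the $C_j$ preserve $\gamma L_k$ while permuting the register values. Iterating Claim~\ref{cl:rows} and using $\tau(e_k)\to0$, we see that the range of $t_{\halt}$ is $\bigoplus_k(B^*)^kK_k$.

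For $\zeta\in K_k$ and $a+b\le k$, define
\[
\xi(g,a,b)=\Big(\prod_jC_j^{g_j}\Big)A^a(B^*)^{k-a-b}\zeta .
\]
Here $(B^*)^{k-\ell}\zeta$ lies in $L_\ell$ and has the norm of $\zeta$. By (R1), (R3), (R4) and Claim~\ref{cl:input}, $\xi(g,a,b)$ is a joint eigenvector of the register, $\alpha$, $\beta$, $(-1)^b$ and $m$. Its eigenvalues are the visible part of $(g,a,b)$.

The operators $A$, $A^*$ and $C_j$ act on these vectors as the corresponding operations act on configurations. By (R2), $B^*\xi(g,a,b+1)=\xi(g,a,b)$. Applying $B$ gives $B\xi(g,a,b)=\xi(g,a,b+1)$ for $a+b<k$. If $a+b=k$, the vector lies in the range of $\gamma$, and $B$ sends it to zero.

Suppose that $n\in H$, and let $k_0$ be the largest value of $a+b$ on the run. Let $M$ be the operator that applies $C_1t_{\halt}$ and then $Tt_T$ for each step $T$ of the run, in order. By the preceding paragraphs, $M$ is the identity on $(B^*)^kK_k$ for $k\ge k_0$. It is zero on these spaces for $k<k_0$, and zero on the kernel of $t_{\halt}$. So $M$ is a nonzero projection. But (R5) gives $VMV=-M$, which is impossible.
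\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:target} and Theorems~\ref{thm:complete} and~\ref{thm:sound}. It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{cl:rel}]
Consider a linear relation among the projections $G^x_o$ that involves at most two edge questions. All entries of $p_n$ between its questions can be computed with one $v$. So the quadratic form in Theorem~\ref{thm:rigid} vanishes, and the relation also holds for the $E^x_o$. Functions of the answer to a single question are linear in its projections and commute with one another.

Define $X_\kappa$ by the edge question and $R_\kappa$ by the tilted question. The observation above gives the following.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=4pt]
\item $X_\kappa$ commutes with $s_\kappa V$ and with all functions of the $\kappa$-edge type. Indeed, the edge question and the label question define the same operators for these quantities.
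\item $X_\kappa^2=R_\kappa^2=Z_\kappa^2$ and $5R_\kappa=3Z_\kappa+4X_\kappa$. Squaring the last equation gives $X_\kappa Z_\kappa=-Z_\kappa X_\kappa$.
\item For a tested pair, $X_\kappa S_{\kappa\lambda}$ commutes with $X_\lambda S_{\kappa\lambda}$. Indeed, by Lemma~\ref{lem:geom} each is a function of the answer to an edge question, and it equals a function of the answer to the square question.
\end{enumerate}
By (a) and (b), if $f$ is a function of the $\kappa$-edge type and $Z_\kappa$, then
\begin{equation}\label{eq:transport}
X_\kappa fX_\kappa=f^\kappa,
\end{equation}
where $f^\kappa$ is the value of $f$ at the other endpoint, and zero on unmatched points. This applies to every function of the type, restricted to matched points.

Let $A=\sum_\pi X_{A_\pi}\mathbf 1[\text{source of }A_\pi]$, and define $B$ likewise. Let $U$ and $C_j$ be the operators $X_\kappa$ of those moves. The two summands of $A$ have disjoint sources and disjoint targets, and so do those of $B$. Now (R1) and (R4) follow from~\eqref{eq:transport}. For (R3), combine (c) with $S_{\kappa\lambda}=Z_\kappa^2$ and (R4).

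For (R2), let $Q_{\pi\pi'}$ indicate that $b\ge2$, $a\equiv\pi$ and $\ell\not\equiv\pi'$. By~\eqref{eq:transport},
\[
AB^*=\sum_{\pi,\pi'}X_{A_\pi}X_{B_{\pi'}}Q_{\pi\pi'},\qquad B^*A=\sum_{\pi,\pi'}X_{B_{\pi'}}X_{A_\pi}Q_{\pi\pi'} .
\]
Since $Q_{\pi\pi'}\le S_{A_\pi B_{\pi'}}$, the sums agree by (a) and (c).

For (R5), write $Tt_T$ as a sum of terms $X_\kappa P$, where $P$ indicates that the point's $\kappa$-edge performs its prescribed step. Then $s_\kappa P=P$, and $s_\kappa X_\kappa P=X_\kappa P$ by~\eqref{eq:transport}. Using (a),
\[
VX_\kappa P=s_\kappa VX_\kappa P=X_\kappa s_\kappa VP=X_\kappa PV .
\]
For the twist we have $P=t_{\halt}$ and $s_\kappa X_\kappa P=-X_\kappa P$, so the same computation gains a minus sign.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:rows}]
By (R1), $A$ and $B^*$ are partial isometries with the same kernel, namely the range of $\beta$. By (R4), $\alpha$ commutes with $B$.

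Let $\zeta\in L_{\ell+1}$ and $\xi=B^*\zeta$. Then $\xi$ lies in the ranges of $\alpha$ and $1-\gamma$. The vector $A^\ell\zeta$ is orthogonal to the common kernel and $A^{\ell+1}\zeta$ lies in it. By (R2), $\|A^\ell\xi\|=\|B^*A^\ell\zeta\|=\|\zeta\|$ and $A^{\ell+1}\xi=0$. So $\|\xi\|=\|\zeta\|$ and $\xi\in(1-\gamma)L_\ell$.

Conversely, let $\xi\in(1-\gamma)L_\ell$ and $\zeta=B\xi$, so that $B^*\zeta=\xi$. The vector $B^*A^\ell\zeta=A^\ell\xi$ has norm $\|\zeta\|$, and hence so does $A^{\ell+1}\zeta$. Also $B^*A^{\ell+1}\zeta=A^{\ell+1}\xi=0$, so $A^{\ell+2}\zeta=0$. Thus $\zeta\in L_{\ell+1}$.

Conjugation by $U$ shows that $\tau(\gamma e_\ell)=\tau((1-\gamma)e_\ell)$. So $\tau(e_{\ell+1})=\tau(e_\ell)/2$, and $\tau(e_0)=\Pr[a=b=0]=1/4$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:input}]
Consider the spaces $A^iL_\ell$ with $0\le i\le\ell$. Each lies in the ranges of $A^i$ and $(A^*)^{\ell-i}$, and in the kernels of $(A^*)^{i+1}$ and $A^{\ell-i+1}$. So they are mutually orthogonal. Their projections have total trace $\sum_\ell(\ell+1)2^{-\ell-2}=1$, and therefore sum to the identity. Those with $i=0$ sum to $\alpha$.

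Let $w_\ell=4\tau(me_\ell)$. Since $m$ commutes with $A$,
\[
\sum_\ell w_\ell=4\tau(\alpha m)=2^{-n},\qquad \sum_\ell(\ell+1)w_\ell=4\tau(m)=(n+1)2^{-n}.
\]

Let $u_\ell=4\tau(he_\ell)$. Since $n\ge1$, we have $u_0=1$ and $w_0=0$. Claim~\ref{cl:rows} and (R4) give $Bhe_\ell B^*=(h+m)e_{\ell+1}$. The left side has trace $\tau((1-\gamma)he_\ell)$, which is $\tau(he_\ell)/2$ because $U$ commutes with $he_\ell$. Hence $u_\ell/2=u_{\ell+1}+w_{\ell+1}$. Multiplying by $2^{\ell+1}$ and summing gives $\sum_\ell2^\ell w_\ell\le1$.

By Lemma~\ref{lem:pin}, $w_\ell=0$ for $\ell\ne n$. Then $\tau(me_n)=2^{-n-2}=\tau(e_n)$. The claim follows because $\tau$ is faithful.
\end{proof}

\section{Impossibility Results}\label{sec:imp}

The usual way to rule out a simulation is to find an information measure that wirings cannot increase. One may hope that finitely many such measures rule out every impossible simulation. We show that this fails for a broad class of measures.

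Call a set of boxes \emph{elementary} if it is first-order definable, with real parameters, in $(\mathbb R,+,\cdot,<,\exp)$. Finitely many conditions on Shannon mutual information, maximal correlation or the hypercontractivity ribbon define an elementary set. So does any fixed semidefinite program.

\begin{corollary}
For the questions and answers of Theorem~\ref{thm:main}, let $\mathcal S$ be any set with $\cl(W)\subseteq\mathcal S\subseteq\Qc$. Then membership of rational boxes in $\mathcal S$ is undecidable, and $\mathcal S$ is not elementary.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $p_n\in\mathcal S$ if and only if $n\notin H$. This proves the first assertion.

Wilkie~\cite{Wi} proved that every subset of $\mathbb R$ definable in the real exponential field is a finite union of points and intervals. By Proposition~\ref{prop:target}, the boxes $p_n$ with $n\ge6$ of a fixed parity lie on a definable curve parametrized by $n$. If $\mathcal S$ were elementary, membership of $p_n$ would be eventually constant along each parity. Then $H$ would be decidable.
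\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:machine}}\label{app}

By Minsky~\cite{Mi}, there is a deterministic two-counter machine for which it is undecidable whether the run from counters $(0,n)$ halts. Make it empty both counters before halting. Prepend a loop that applies $B$ until $a+b=n$, so that it starts from $(0,0)$. Implement an increment of $a$ as $B$ followed by $A$, and a decrement as $A^{-1}$ followed by $B^{-1}$.

Insert states so that no transition returns directly to its own state and each performs at most one counter operation. Split every transition in two according to the parity of $b$ at its beginning.

The register has one bit for each non-halting state and one for each transition, with bit $1$ assigned to the initial state. View the register as a set. A state $q$ is stored as $\{q\}$, and the halting state as $\emptyset$. A transition $e$ from $q$ to $q'$ is carried out by the single flips
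\[
\{q\}\to\{q,e\}\to\{e\}\to\{e,q'\}\to\{q'\},
\]
with $\{e\}\to\emptyset$ in place of the last two if $q'$ is the halting state. At $\{q\}$, the visible part selects $e$. At $\{e\}$, if $e$ has a counter operation and $b$ still has the parity recorded in $e$, the rule prescribes that operation. Every counter operation changes the parity of $b$, so the next step continues along the displayed path. Nothing is prescribed for other register contents.

The run from $\start$ reaches $\halt$ exactly when the original machine halts on $(0,n)$. Its first transition belongs to the initial loop and flips the three different bits $e$, $q$ and $q'$. \qed

\end{document}
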